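\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\jj}{\mathbb{J}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\reg}{\mathrm{reg}}

\title{\bf A representation formula for orthogonal complex structures on quaternionic domains}
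\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 2014, slice regular functions have served to construct orthogonal complex structures on domains of $\rr^4$. From the local point of view, the structures obtained in this way are very special.

This work proves that a topological condition forces an orthogonal complex structure to be one of them. If the structure has nonzero degree on a single round $2$-sphere, then a slice regular representation formula describes it throughout its domain. No hypothesis is made on the complement of the domain. When the complement has zero $3$-dimensional Hausdorff measure, the structure is shown to be unique up to M\"obius transformations. The dimension $3$ is sharp.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Slice regular functions, due to Gentili and Struppa~\cite{advances}, were applied to differential geometry by Gentili, Salamon and Stoppato~\cite{GSS}. We write $\hh=\rr^4$ for the quaternions, $\s$ for the sphere of imaginary units and $L_I:=\rr+I\rr$ for $I\in\s$. A \emph{domain} is a connected open set and $\cH^k$ is the $k$-dimensional Hausdorff measure.

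\begin{definition}
A function $f:U\to\hh$ on an open set $U\subseteq\hh$ is \emph{slice regular} if, on each $U\cap L_I$, it is of class $C^1$ and $(\partial_x+I\partial_y)f(x+yI)=0$. A domain $U$ is a \emph{slice domain} if it meets $\rr$ and each $U\cap L_I$ is connected. It is \emph{symmetric} if it is a union of sets $x+y\s$.
\end{definition}

Gentili and Stoppato~\cite{local} proved the next result, with no symmetry assumption. For later developments, see~\cite{DRS,speared}.

\begin{theorem}[Local Representation Formula]\label{thm:local}
A slice regular function $f$ on a slice domain is real analytic. Near each nonreal point it has the form
\begin{equation}\label{eq:slice}
f(x+yI)=b(x+iy)+I\,c(x+iy)\qquad(y>0,\ I\in\s),
\end{equation}
where $b,c$ are $\hh$-valued and $b+\sqrt{-1}\,c$ is a holomorphic map to $\hh\otimes\cc$.
\end{theorem}

The geometric application concerns the following objects.

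\begin{definition}
An \emph{orthogonal complex structure} (OCS) on an open set $\Omega\subseteq\hh$ is a $C^1$ map $J:\Omega\to\s$ such that the almost complex structure $v\mapsto J(q)v$ is integrable. We call $J$ \emph{equivalent} to another OCS if it is a restriction of the push-forward of the latter by an orientation-preserving M\"obius transformation.
\end{definition}

The basic examples are the constant structures and the structure $\jj(x+yI):=I$ on $\hh\setminus\rr$, where $y>0$. The discovery of~\cite{GSS} is that a diffeomorphism of the form~\eqref{eq:slice} carries $\jj$ to another OCS.

\begin{definition}
An OCS $J$ is \emph{induced by a slice regular function} on an open set $V$ if there is a diffeomorphism $f$ of the form~\eqref{eq:slice}, from an open subset of $\hh\setminus\rr$ onto $V$, such that $J(f(x+yI))=I$.
\end{definition}

This construction was devised to address the problem of classifying the OCSs on $\hh\setminus\Lambda$ for a closed set $\Lambda$. Salamon and Viaclovsky~\cite{SV} had solved two cases.

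\begin{theorem}[Salamon--Viaclovsky]
Let $J$ be an OCS on $\hh\setminus\Lambda$. If $\cH^1(\Lambda)=0$, then $J$ is equivalent to a constant structure. If $\Lambda$ is a round circle or a straight line, then $J$ is equivalent to a constant structure or to $\jj$.
\end{theorem}

The work~\cite{GSS} treated the case of a parabola and pointed out that the general problem was open. It is natural to ask how much of that problem slice regular functions can reach. Locally they reach very little. The graph of an OCS is an arbitrary complex surface in $\cp^3$ transverse to the twistor fibers, while the graph of an induced structure is ruled by lines~\cite{GSS,altavilla}. For instance, a small piece of a smooth cubic surface defines an OCS that is nowhere induced by a slice regular function.

We prove that topology changes this picture.

\begin{definition}
A \emph{round sphere} is a set $b+\s c$ with $b,c\in\hh$ and $c\neq0$, that is, a Euclidean $2$-sphere in some affine hyperplane. The \emph{degree} of $J$ on it is the degree of the self-map $I\mapsto J(b+Ic)$ of $\s$. Its sign changes if $c$ is replaced by $-c$.
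\end{definition}

The central result of this paper is a converse to the construction of~\cite{GSS}.

\begin{theorem}[Representation Formula for OCSs]
Let $J$ be an OCS on a domain $\Omega\subseteq\hh$, having nonzero degree on some round sphere in $\Omega$. There exist a Riemann surface $\cC$, a holomorphic submersion $g:(\Omega,J)\to\cC$ and a meromorphic map $b+\sqrt{-1}\,c$ from $\cC$ to $\hh\otimes\cc$ such that
\[J(q)=\big(q-b(g(q))\big)\,c(g(q))^{-1}\]
whenever $g(q)$ is not a pole. Near every such point, $J$ is induced by a slice regular function.
\end{theorem}

Nothing is assumed about $\hh\setminus\Omega$: the domain may be an arbitrarily thin neighborhood of the sphere. If $\Omega\subseteq\hh\setminus\rr$ is symmetric, the hypothesis just means that the first Chern class of $J$ is not zero. Even in that case, the inducing function need not have a symmetric domain.

Our second result concerns dense domains.

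\begin{theorem}[Rigidity]
Let $\Lambda\subset\hh$ be a closed set with $\cH^3(\Lambda)=0$ and let $J$ be an OCS on $\hh\setminus\Lambda$.
\begin{itemize}
\item If $J$ is induced by a slice regular function on some nonempty open set, then $J$ is equivalent to a constant structure or to $\jj$.
\item If $J$ has nonzero degree on some round sphere, then $J$ is equivalent to $\jj$ and $\Lambda$ contains a round circle or a straight line.
\end{itemize}
\end{theorem}

Both statements fail for some $\Lambda$ with locally finite $\cH^3$ measure. The same threshold was known for structures that come from nonsingular algebraic surfaces of degree greater than $2$, by a result of Salamon and Viaclovsky recalled in~\cite[\S1]{GSS}. Here algebraicity is part of the conclusion. Two questions remain open: whether $\cH^3(\Lambda)=0$ alone implies the conclusion of the first statement, and whether round spheres can be replaced by arbitrary embedded spheres.

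To prove the Representation Formula, we deform a smooth sphere into a rational curve. This idea goes back to Gromov~\cite{gromov}. It was applied to analytic continuation by Chirka~\cite{chirka} and by Ivashkovich and Shevchishin~\cite{IS}, who worked over a given complex surface. In our problem the surface itself has to be continued, possibly through singular points.

Section~\ref{sec:graphs} translates our hypotheses into projective geometry. Section~\ref{sec:continuity} establishes the Continuity Principle that makes the continuation possible. The Representation Formula is proven in Section~\ref{sec:representation}. Section~\ref{sec:rigidity} proves the Rigidity Theorem and applies it to injective slice regular functions on arbitrary slice domains.

\section{Graphs and lines in the twistor space}\label{sec:graphs}

Let $\cp^3$ be the projective space of $\hh^2$, with $\cc$ acting on the left. The map
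\[[q_1,q_2]\mapsto(q_1^{-1}q_2,\ q_1^{-1}iq_1)\]
identifies the complement of the line $\ell_\infty:=\{q_1=0\}$ with $\hh\times\s$. The complex structure at $(q,I)$ is left multiplication by $I$ on both factors. The first projection extends to $\pi:\cp^3\to S^4=\hh\cup\{\infty\}$, whose fibers are lines, called \emph{twistor fibers}. Left multiplication by $j$ on $\hh^2$ is antilinear and induces the fixed-point-free involution $\sigma(q,I)=(q,-I)$. We use the following facts from~\cite[\S\S2--3]{SV}.
\begin{itemize}
\item A $C^1$ map $J:\Omega\to\s$ is an OCS if and only if its graph $X$ is a complex submanifold. In this case $\pi:X\to(\Omega,J)$ is biholomorphic.
\item Orientation-preserving M\"obius transformations lift to projective transformations commuting with $\sigma$.
\item Let $\Omega$ be a domain. If $X$ lies in a plane, then $J$ is equivalent to a constant structure. If $X$ lies in a smooth $\sigma$-invariant quadric, then $J$ is equivalent to $\jj$. (The map $q\mapsto-q$ exchanges $\jj$ and $-\jj$.)
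\end{itemize}

Let $\cG$ be the Grassmannian of lines in $\cp^3$. The lines disjoint from $\ell_\infty$ have equations $q_2=q_1b+iq_1c$. In other words, they are the sets
\[\ell(b,c):=\{(b+Ic,I):I\in\s\},\qquad b,c\in\hh.\]
They form an affine chart of $\cG$, with holomorphic coordinate $b+\sqrt{-1}\,c\in\hh\otimes\cc$. In this chart $\sigma$ acts by conjugation. The twistor fibers form a copy of $S^4$ in $\cG$, given in the chart by $c=0$.

Thus the graph of an induced structure is foliated by a holomorphic family of lines. This property propagates.

\begin{lemma}\label{lem:ruling}
Let $J$ be an OCS on a domain $\Omega$, whose graph $X$ does not lie in a plane. Suppose a nonempty open subset of $X$ is foliated by a holomorphic family of lines. Then there exist a connected Riemann surface $\cC$, a surjective holomorphic submersion $g:\Omega\to\cC$ and a holomorphic immersion $F:\cC\to\cG\setminus S^4$, extending that family, such that $(q,J(q))\in F(g(q))$ for all $q\in\Omega$.
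\end{lemma}

\begin{proof}
We first extend the foliation to $X$. This is clear if $X$ lies in a quadric, so we assume it does not. The directions of the germs of lines contained in $X$ form a closed analytic subset $R$ of $\mathbb{P}(TX)$. The projection $R\to X$ is proper, and it has finite fibers because $X$ is not planar. Its image is analytic and has interior points, so it equals $X$. The $2$-dimensional part of $R$ is therefore a branched covering of $X$. Its degree is $1$, since a doubly ruled surface is a plane or a quadric. As $X$ is smooth, this covering is an isomorphism.

We get a holomorphic map $\lambda:X\to\cG$ such that the germ of $\lambda(x)$ at $x$ lies in $X$. The differential $d\lambda$ annihilates the direction of $\lambda(x)$ at a generic $x$, hence at every $x$. It never vanishes, because $x\in\lambda(x)$. So $\lambda$ has constant rank $1$. Let $g(q)$ be the germ of smooth curve that is the image of the germ of $\lambda$ at $(q,J(q))$. These germs form a Riemann surface $\cC$, and $F$ sends each germ to its base point. No $F(\tau)$ is a twistor fiber, since $X$ is a graph.
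\end{proof}

For a line $\ell$, let $p_\ell:\cp^3\setminus\ell\to\cp^1$ be the projection from $\ell$. It makes $\cp^3\setminus\ell$ the total space of $\mathcal O(1)\oplus\mathcal O(1)$, whose holomorphic sections are the lines disjoint from $\ell$.

\begin{lemma}\label{lem:degree}
Let $J$ be an OCS with graph $X$, having degree $d\neq0$ on a round sphere $\Sigma$. Let $S\subset X$ be the graph of $J_{|\Sigma}$. Then $d=\pm1$ and there is a line $\ell$, disjoint from $S$, such that $p_\ell:S\to\cp^1$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Write $\Sigma=b+\s c$, with the sign of $c$ chosen so that $d>0$, and set $\ell:=\ell(b,-c)$. The points of $\ell\cap X$ correspond to the fixed points of $I\mapsto J(b-Ic)$. This map has degree $-d$, so it is not the identity and $\ell\not\subset X$. The intersection number $\ell\cdot X$ is its Lefschetz number $1-d$. By positivity of intersections, $d=1$ and $\ell\cap X=\emptyset$.

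The twistor fiber over each $q\in\Sigma$ meets $\ell$, so $p_\ell$ is constant on the rest of that fiber. Hence $p_\ell$ takes the same value at $(q,J(q))$ and at the point of $\ell(b,c)$ over $q$. Since $\ell(b,c)$ is disjoint from $\ell$, it is mapped isomorphically onto $\cp^1$.
\end{proof}

\section{The Continuity Principle}\label{sec:continuity}

Analytic continuation of surfaces takes place in the set $\cX$ of all irreducible $2$-dimensional analytic germs at points of $\cp^3$. Let $\iota:\cX\to\cp^3$ send a germ to its base point. If $V$ is an analytic surface in an open set $U\subseteq\cp^3$, its normalization $V^\nu$ is the set of local branches of $V$, hence a subset of $\cX$. Taking the sets $V^\nu$ as open charts makes $\cX$ a normal complex surface. It is Hausdorff, because two germs at the same point are branches of a single $V$. Its singular points are isolated, and we write $\cX_\reg$ for their complement. We note two properties.
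\begin{itemize}
\item A smooth locally closed surface $X\subset\cp^3$ is an open subset of $\cX_\reg$.
\item The set $V^\nu$ is open and closed in $\iota^{-1}(U)$, since $\iota:V^\nu\to U$ is proper. The fibers of this map are finite.
\end{itemize}

We will need a curve selection lemma in infinite dimension. It is in the spirit of~\cite{ramis}. Banach analytic sets of discs were used for extension problems in~\cite{ivashkovich}.

\begin{lemma}\label{lem:selection}
Let $\cA,\cE$ be the zero sets of two, possibly infinite, families of holomorphic functions on a ball centered at $0$ in a complex Banach space $B$. Let $k\geq0$ and suppose that, in every neighborhood of $0$, the set $\cA\setminus\cE$ contains a nonempty complex submanifold of codimension at most $k$. Then there is a holomorphic map $\gamma$ from a disc to $B$, with $\gamma(0)=0$, whose image lies in $\cA$ but not in $\cE$.
\end{lemma}

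\begin{proof}
If $\cA$ is the whole ball, take the line through a point outside $\cE$. This covers the case $k=0$, and we proceed by induction on $k$.

Let $\varphi\not\equiv0$ be an equation of $\cA$. Split $B=B'\oplus\cc e$, with $\varphi\not\equiv0$ on $\cc e$. On a small product neighborhood of $0$, the function $\varphi(v+xe)$ is a unit times a Weierstrass polynomial $P(v,x)$ of some degree $m$. By Weierstrass division, each of our equations defines an element of the $m$-dimensional algebra $\cc[x]/(P(v,\cdot))$, depending holomorphically on $v\in B'$.

Let $\mathfrak a_v$ be the ideal generated by the equations of $\cA$. Let $\mathfrak e_v$ be the ideal generated by $\mathfrak a_v$ and the $m$th powers of the equations of $\cE$. There is a point of $\cA\setminus\cE$ over $v$ if and only if $\mathfrak e_v\neq\mathfrak a_v$. For each $r$, the sets
\[\cA_r:=\{v:\dim\mathfrak a_v\leq r\},\qquad\cE_r:=\{v:\dim\mathfrak e_v\leq r\}\]
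are defined by the vanishing of minors, which are holomorphic in $v$.

Let $M$ be one of the given submanifolds. Its projection to $B'$ has finite fibers, so $e$ is not everywhere tangent to $M$. After shrinking $M$, its projection is a submanifold of codimension at most $k-1$ on which $\dim\mathfrak a_v$ has a constant value $r$. This submanifold lies in $\cA_r\setminus\cE_r$. Some value $r\leq m$ occurs in every neighborhood of $0$. By induction, there is a holomorphic curve $\gamma'$ with $\gamma'(0)=0$ and $\gamma'(s)\in\cA_r\setminus\cE_r$ for small $s\neq0$.

The roots of $P(\gamma'(s^{m!}),\cdot)$ are holomorphic functions of $s$ vanishing at $0$. For one of them, say $x(s)$, the point $\gamma(s):=\gamma'(s^{m!})+x(s)e$ belongs to $\cA\setminus\cE$ along a sequence $s\to0$. By the identity theorem, the image of $\gamma$ lies in $\cA$.
\end{proof}

Let $(\zeta,w,z)$ be affine coordinates on $\cc^3\subset\cp^3$. In the next statement, a \emph{section} over $D\subseteq\cc$ is a map $u:D\to\iota^{-1}(\cc^3)$ with $\zeta\circ\iota\circ u=\mathrm{id}$.

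\begin{theorem}[Continuity Principle]\label{thm:continuity}
Let $\Delta\subset\cc$ be a bounded domain with smooth boundary. Let $u_n$ be holomorphic sections over a fixed neighborhood of $\overline\Delta$, with values in $\cX_\reg$. Suppose that:
\begin{enumerate}
\item[(i)] the maps $\iota\circ u_n$ converge uniformly;
\item[(ii)] near $\partial\Delta$, the $u_n$ converge uniformly to a section $u$ with values in a smooth locally closed surface $X$, and $(\zeta,w)$ are local coordinates on $X$ at the points of $u(\partial\Delta)$;
\item[(iii)] the $2$-form $\iota^*(d\zeta\wedge dw)$ has at most $k$ zeros along $u_n(\Delta)$, counted with multiplicity, where $k$ does not depend on $n$.
\end{enumerate}
Then $u$ extends to a holomorphic section over $\Delta$ and $u_n\to u$ uniformly on $\overline\Delta$.
\end{theorem}

\begin{proof}
After a translation in $(w,z)$ that depends holomorphically on $\zeta$, we may assume $\iota(u_n(\zeta))\to(\zeta,0,0)$. Near $u(\partial\Delta)$, the surface $X$ is a graph $z=h(\zeta,w)$. Let $B$ be the Banach space of continuous functions on $\overline\Delta$ that are holomorphic in $\Delta$. For $v$ in a small ball of $B$ and $\zeta\notin\partial\Delta$, set
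\[z_v(\zeta):=\frac1{2\pi i}\int_{\partial\Delta}\frac{h(\xi,v(\xi))}{\xi-\zeta}\,d\xi.\]
Let $\cA$ be defined by the equations $z_v(\zeta)=0$, for all $\zeta\notin\overline\Delta$. Then $v\in\cA$ if and only if $h(\cdot,v(\cdot))$ is the boundary value of an element of $B$. That element equals $z_v$ in $\Delta$.

\begin{enumerate}
\item \emph{Submanifolds of $\cA$.} Every Stein submanifold has a basis of Stein neighborhoods~\cite{siu}, and line bundles on open Riemann surfaces are trivial. Hence, near $u_n(\overline\Delta)$, there is a nowhere vanishing holomorphic vector field tangent to the level curves of $\zeta$. Its flow gives coordinates $(\zeta,s)$ in which $u_n$ is $\{s=0\}$ and
\[\iota(\zeta,s)=(\zeta,W_n(\zeta,s),Z_n(\zeta,s)).\]
For large $n$, the holomorphic map $\psi\mapsto W_n(\cdot,\psi(\cdot))$ sends a neighborhood of $0\in B$ into $\cA$, because $Z_n(\cdot,\psi(\cdot))$ provides the required extension. Its differential at $0$ is multiplication by $\partial_sW_n(\cdot,0)$. This function has no zeros on $\partial\Delta$ by (ii), and at most $k$ zeros in $\Delta$ by (iii). So the map parametrizes a submanifold $M_n\subseteq\cA$ of codimension at most $k$ through the point $W_n(\cdot,0)$, and these points tend to $0$.

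\item \emph{Extension of $u$.} Fix $\zeta_1\in\Delta$ and set $\cE:=\{v:v(\zeta_1)=z_v(\zeta_1)=0\}$. The map $\iota$ contracts no curve, so $M_n\setminus\cE$ accumulates at $W_n(\cdot,0)$. Lemma~\ref{lem:selection} gives a curve $\gamma$ through $0$ that lies in $\cA$ and not in $\cE$. Set
\[\Psi(\zeta,s):=\big(\zeta,\ \gamma(s)(\zeta),\ z_{\gamma(s)}(\zeta)\big).\]
Then $\Psi(\zeta,0)=(\zeta,0,0)$. By boundary uniqueness, $\Psi$ takes values in $X$ when $\zeta$ is near $\partial\Delta$.

The set $N$ of those $\zeta$ for which $\Psi(\zeta,\cdot)$ is constant is analytic in $\Delta$. It omits $\zeta_1$, so it is discrete. For $\zeta\notin N$, the germ of $\Psi$ at $(\zeta,0)$ is finite, and its image is an element $u(\zeta)$ of $\cX$. This germ of $\Psi$ lifts to a finite, hence open, holomorphic map to the normalization of its image. Therefore $u$ is holomorphic on $\Delta\setminus N$. It agrees with the given section near $\partial\Delta$. By the identity theorem, the sections obtained from different choices of $\zeta_1$ glue to a section over $\Delta$.

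\item \emph{Convergence.} Let $D$ be the open set of points of $\Delta$ near which $u_n\to u$ uniformly. It is not empty, by (ii). Let $\zeta_1\in\Delta\cap\overline D$ and represent the germ $u(\zeta_1)$ by a surface $V$ in a ball $U$. Choose a disc $D_1$ about $\zeta_1$ such that $u(D_1)\subset V^\nu$ and such that, for large $n$, the sets $\iota(u_n(D_1))$ lie in a fixed compact subset of $U$.

For large $n$, the connected set $u_n(D_1)$ meets $V^\nu$, so it is contained in $V^\nu$. Thus the $u_n$ map $D_1$ into a fixed compact subset of the Stein space $V^\nu$, and they form a normal family. Every limit agrees with $u$ on $D\cap D_1$, hence on $D_1$. So $\zeta_1\in D$, and $D=\Delta$.\qedhere
\end{enumerate}
\end{proof}

\section{Representation of structures with nonzero degree}\label{sec:representation}

We now deform the sphere of Lemma~\ref{lem:degree} into a line, within the analytic continuation of the graph.

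\begin{proposition}\label{prop:line}
Let $X\subset\cp^3$ be a connected, smooth, locally closed complex surface. Let $S\subset X$ be a smoothly embedded $2$-sphere with self-intersection $0$, and let $x_0\in S$. Suppose there is a line $\ell$, disjoint from $S$, such that $p_\ell:S\to\cp^1$ is a diffeomorphism. Then $X$ does not lie in a plane, and $S$ is homotopic in $\cX_\reg$ to a holomorphic sphere through $x_0$ that $\iota$ maps isomorphically onto a line.
\end{proposition}

\begin{proof}
If $X$ lay in a plane, $S$ would be homologous to a line of that plane and would have self-intersection $1$. So $X$ is not planar, and it contains only finitely many germs of lines at $x_0$. The hypothesis on $\ell$ is an open condition. After moving $\ell$ slightly, we may assume that the plane spanned by $\ell$ and $x_0$ contains none of these germs.

Write $p:=p_\ell$ and $\zeta_0:=p(x_0)$. Shrink $X$ around $S$, so that it avoids $\ell$ and $p_{|X}$ is a submersion. In this proof, a \emph{section} is a map $u:\cp^1\to\cX$ with $p\circ\iota\circ u=\mathrm{id}$. Along a smooth section $u$ in $\cX_\reg$, the map $p\circ\iota$ is a submersion, and the vertical bundle $\ker d(p\circ\iota)$ is the normal bundle of $u$. If $K$ denotes the canonical class, it follows that
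\begin{equation}\label{eq:adjunction}
K\cdot[u]=-2-[u]^2.
\end{equation}
Moreover, $\bar\partial u$ is a $(0,1)$-form with values in the vertical bundle.

The sphere $S$ is the image of a smooth section $u_S$. Extend $\bar\partial u_S$ from $S$ to a smooth, compactly supported section $A$ of $p^*\Lambda^{0,1}\cp^1\otimes\ker dp$ on $X$. Set $A:=0$ on $\cX\setminus X$. Let $T$ be the set of $t\in[0,1]$ for which the problem
\begin{equation}\label{eq:CR}
\bar\partial u=t\,A(u),\qquad u(\zeta_0)=x_0
\end{equation}
is solved by a smooth section in $\cX_\reg$ that is homotopic to $u_S$ in $\cX_\reg$. We have $1\in T$ and we must show that $0\in T$. Step 1 proves that $T$ is open, and the remaining steps prove that it is closed.

\begin{enumerate}
\item \emph{Openness.} This is automatic transversality, as in~\cite{gromov,HLS}. The linearization of~\eqref{eq:CR} is a real-linear Cauchy--Riemann operator on a line bundle of degree $0$ over $\cp^1$. Consider it as a map from $W^{1,4}$ sections vanishing at $\zeta_0$ to $L^4$ forms. It has index $0$, by Riemann--Roch. By the similarity principle, a nonzero element of the kernel would have only isolated zeros of positive index, one of them at $\zeta_0$. This is impossible in degree $0$. So the operator is invertible. The implicit function theorem and elliptic regularity show that $T$ is open.

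\item \emph{Compactness in $\cp^3$.} Let $u_n$ be solutions with parameters $t_n\to t$. Set $Q:=\operatorname{supp}A\cup\{x_0\}$. Choose $\eta>0$ such that $Q_\eta:=\{x\in X:\operatorname{dist}(x,Q)\leq\eta\}$ is compact, the distance being that of $\cp^3$. In $\cX$, the set $X$ is open and $Q_\eta$ is closed. Hence:
\begin{quote}
$(\ast)$\ A path in $\cX$ that starts in $Q$, and whose image under $\iota$ stays within distance $\eta$ of $Q$, remains in $Q_\eta$.
\end{quote}
Regard $\iota\circ u_n$ as sections of $\mathcal O(1)\oplus\mathcal O(1)$. Their $\bar\partial$-derivatives are uniformly bounded. By the elliptic estimate, $\iota\circ u_n=r_n+h_n$, where $r_n$ is bounded in $W^{1,4}\subset C^{1/2}$ and $h_n$ is a holomorphic section vanishing at $\zeta_0$. In an affine coordinate $\xi$ centered at $\zeta_0$, we have $h_n=\xi a_n$ with $a_n\in\cc^2$.

Suppose $|a_n|\to\infty$ along a subsequence. Then a further subsequence of the maps $\xi\mapsto\iota(u_n(\xi/|a_n|))$ converges to a parametrized line through $x_0$ in the plane $p^{-1}(\zeta_0)$. By $(\ast)$, the germ of this line at $x_0$ lies in $X$, against our choice of $\ell$. So the $a_n$ are bounded. Passing to a subsequence, $\iota\circ u_n$ converges uniformly in $\cp^3\setminus\ell$.

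\item \emph{Compactness in $\cX$.} We may assume that the compact sets $u_n^{-1}(Q)$ converge in the Hausdorff metric to a set $N\ni\zeta_0$. By equicontinuity and $(\ast)$, there is an open neighborhood $W$ of $N$ with $u_n(W)\subseteq Q_\eta$ for large $n$. Hence, on $W$, the $u_n$ converge uniformly to a map $u:W\to X$.

If $W\neq\cp^1$, choose a smoothly bounded open set $\Delta\supset\cp^1\setminus W$ with $\overline\Delta\cap N=\emptyset$. For large $n$, the $u_n$ are holomorphic on a fixed neighborhood of $\overline\Delta$. Take affine coordinates $(\zeta,w,z)$ with $\zeta=p$ and $\zeta_0=\infty$. The vertical tangent directions of $X$ along $u(\partial\Delta)$ trace finitely many smooth real curves in $\cp^1$. So a generic linear choice of $w$ fulfills condition (ii) of Theorem~\ref{thm:continuity}.

To check condition (iii), trivialize the canonical bundle along $u_n(\partial\Delta)$ by $d\zeta\wedge dw$. Its relative degree over $\cp^1\setminus\Delta$ is independent of $n$ for large $n$, since $u_n\to u$ there. Its total degree is $-2$, by~\eqref{eq:adjunction}. So its relative degree over $\Delta$, which is the number of zeros in question, is independent of $n$ too.

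We apply Theorem~\ref{thm:continuity} to each component of $\Delta$. Thus $u$ extends to a section over $\cp^1$, holomorphic on $\Delta$, and $u_n\to u$ uniformly. The limit solves~\eqref{eq:CR}, so it is smooth on $W$.

\item \emph{The limit avoids the singular points.} Suppose $u$ meets singular points of $\cX$. There are finitely many, and they lie over $\Delta$. Take their minimal resolution, with irreducible exceptional curves $E_i$. The intersection form is negative definite on the span of the $E_i$, and $K\cdot E_i\geq0$ by minimality~\cite[Chapter III]{BHPV}. The section $u$ lifts to a smooth section $\tilde u$ that meets some $E_i$. Formula~\eqref{eq:adjunction} holds for $\tilde u$ as well.

For large $n$, the sections $u_n$ and $u$ are homotopic in a small neighborhood of $u(\cp^1)$. Hence, in the resolution,
\[[u_n]=[\tilde u]+E,\]
where $E$ is an integral combination of the $E_i$. Since $u_n$ avoids the singular points, $[u_n]\cdot E_i=0$. So $E\cdot E_i=-[\tilde u]\cdot E_i\leq0$ for all $i$, with strict inequality for some $i$. In particular $E\neq0$. Write $E=E^+-E^-$, with $E^\pm$ effective and without common components. Then $(E^-)^2=E^+\cdot E^--E\cdot E^-\geq0$, so $E^-=0$ and $K\cdot E\geq0$.

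On the one hand, $[\tilde u]^2=([u_n]-E)^2=E^2<0$. On the other hand, \eqref{eq:adjunction} gives
\[[\tilde u]^2=-2-K\cdot[u_n]+K\cdot E=K\cdot E\geq0.\]
This contradiction shows that $u$ takes values in $\cX_\reg$. There it is homotopic to $u_n$ for large $n$. Hence $t\in T$.\qedhere
\end{enumerate}
\end{proof}

The main result follows, under a slightly more general hypothesis than the one stated in the Introduction.

\begin{theorem}[Representation Formula for OCSs]\label{thm:representation}
Let $J$ be an OCS on a domain $\Omega\subseteq\hh$. Suppose that $J$ has nonzero degree on a round sphere $\Sigma\subset\Omega$, or that $J$ maps a smoothly embedded sphere $\Sigma\subset\Omega$ diffeomorphically onto $\s$. There exist a Riemann surface $\cC$, a holomorphic submersion $g:(\Omega,J)\to\cC$ and a meromorphic map $b+\sqrt{-1}\,c$ from $\cC$ to $\hh\otimes\cc$ such that
\begin{equation}\label{eq:representation}
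J(q)=\big(q-b(g(q))\big)\,c(g(q))^{-1}
\end{equation}
whenever $g(q)$ is not a pole. Near every such point, $J$ is induced by a slice regular function.
\end{theorem}

\begin{proof}
Let $X$ be the graph of $J$ and let $S$ be the graph of $J_{|\Sigma}$. The self-intersection of $S$ in $X$ equals that of $\Sigma$ in $\hh$, which is $0$. So Proposition~\ref{prop:line} applies, with the line given by Lemma~\ref{lem:degree} in the first case and with $\ell_\infty$ in the second.

The holomorphic sphere we obtain has trivial normal bundle. By Kodaira's theorem~\cite{kodaira}, it belongs to a one-parameter holomorphic family of spheres that foliates a neighborhood of it in $\cX_\reg$. Their images under $\iota$ have degree $1$. Thus an open subset of $X$ is foliated by lines, and Lemma~\ref{lem:ruling} provides $\cC$, $g$ and $F$.

Not all of these lines meet $\ell_\infty$. Otherwise, the $1$-dimensional part of $\iota^{-1}(\ell_\infty)\cap\cX_\reg$ would be a closed complex curve having positive intersection number with a generic sphere of the family. But this curve is disjoint from $S$, which is homotopic to those spheres.

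Hence $F(\tau)=\ell(b(\tau),c(\tau))$ outside a discrete subset of $\cC$, and $b+\sqrt{-1}\,c$ is meromorphic. Moreover $c\neq0$, because no $F(\tau)$ is a twistor fiber. The relation $(q,J(q))\in F(g(q))$ reads
\[q=b(g(q))+J(q)\,c(g(q)),\]
which is~\eqref{eq:representation}. It also shows that, away from the poles, $(g,J)$ is a diffeomorphism onto an open subset of $\cC\times\s$, with inverse $(\tau,I)\mapsto b(\tau)+Ic(\tau)$. In a local coordinate $\tau=x+iy$ with $y>0$, this inverse has the form~\eqref{eq:slice} and induces $J$.
\end{proof}

\section{The Rigidity Theorem on dense domains}\label{sec:rigidity}

This last section uses two classical results on analytic curves.
\begin{itemize}
\item King's theorem~\cite{king}: a closed, positive, locally rectifiable current of bidimension $(1,1)$ is integration over an analytic curve, with positive integer multiplicities.
\item Alexander's reflection principle~\cite{alexander}: let $U\subseteq\cc^n$ be open and let $V$ be an analytic subset of $U\setminus\rr^n$ of pure dimension $1$, both invariant under conjugation. Then the closure of $V$ in $U$ is analytic.
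\end{itemize}
We also recall that a closed $\cH^3$-null subset of $\rr^4$ is missed by almost every line in any given direction. Therefore it disconnects no domain and it is removable for $W^{1,2}$ functions.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\Lambda\subset\hh$ be a closed set with $\cH^3(\Lambda)=0$ and let $J$ be an OCS on $\Omega:=\hh\setminus\Lambda$.
\begin{itemize}
\item If $J$ is induced by a slice regular function on some nonempty open set, then $J$ is equivalent to a constant structure or to $\jj$.
\item If $J$ has nonzero degree on some round sphere, then $J$ is equivalent to $\jj$ and $\Lambda$ contains a round circle or a straight line.
\end{itemize}
\end{theorem}

\begin{proof}
A structure equivalent to a constant one extends to the complement of a point, so it has degree $0$ on every sphere. The structure $\jj$ has no continuous extension to any real point. Hence the second statement follows from the first and from Theorem~\ref{thm:representation}.

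To prove the first statement, we may assume that the graph $X$ does not lie in a plane. We must show that it lies in a smooth $\sigma$-invariant quadric. Take $\cC,g,F$ from Lemma~\ref{lem:ruling} and set
\[\cP:=\{(\tau,x)\in\cC\times\cp^3:x\in F(\tau)\},\qquad\Phi:\cP\to S^4,\quad\Phi(\tau,x):=\pi(x).\]
The map $q\mapsto(g(q),(q,J(q)))$ is a section of $\Phi$ over $\Omega$. It identifies $X$ with an open and closed subset of $\Phi^{-1}(\Omega)$. The critical set of $\Phi$ is a proper real analytic subset of the connected surface $\cP$.

\begin{enumerate}
\item \emph{Suppose the critical set has dimension $3$.} The projection $\cP\to\cp^3$ is an immersion outside a proper complex analytic subset. So there is a smooth real hypersurface $H\subset\cP$ along which $\cP$ is immersed and tangent to the twistor fibers. Locally, let $Z$ be a holomorphic lift of the immersion to $\hh^2=\cc^4$. Let $\alpha$ be a holomorphically varying linear form that defines the tangent plane. Then $\alpha(Z)=0$ and $\alpha(dZ)=0$, while $\alpha(jZ)=0$ on $H$.

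For $\xi$ in the complex tangent line of $H$, differentiation gives
\[(\partial_\xi\alpha)(jZ)+\alpha(j\,\partial_\xi Z)=0.\]
The first term is linear in $\xi$ and the second is antilinear, so both vanish. Thus $\partial_\xi Z$ lies in $\ker\alpha\cap j\ker\alpha$, which is the span of $Z$ and $jZ$. This means $d\Phi(\xi)=0$.

Hence $\Phi_{|H}$ has rank $1$, and its level sets are mapped onto open pieces of infinitely many twistor fibers. None of these fibers is a line $F(\tau)$. So each of them meets uncountably many lines $F(\tau)$, hence all of them by the identity theorem. The lines that meet three given twistor fibers lie in the unique smooth quadric through those fibers. This quadric is $\sigma$-invariant, and the proof is complete in this case.

\item \emph{From now on, the critical set has dimension at most $2$.} Its union with $\Phi^{-1}(S^4\setminus\Omega)$ is closed and $\cH^3$-null. The complement of this union is therefore connected, so it equals $X$. In particular, $X$ has full measure in $\cP$. Being dense and closed in $\Phi^{-1}(\Omega)$, it coincides with $\Phi^{-1}(\Omega)$.

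Fix a line in $\cG\setminus S^4$. After a M\"obius transformation, which preserves the condition $\cH^3(S^4\setminus\Omega)=0$, it is $\ell(b_0,c_0)$ with $c_0\neq0$. Let $N$ be a bounded tubular neighborhood of $b_0+\s c_0$. Let $U$ be a ball about $(b_0,c_0)$, so small that $|c|$ is bounded below on $U$ and that all the corresponding spheres lie in a compact subset of $N$.

On $F^{-1}(U)\times\s$ we have $\Phi=b+Ic$. In a local coordinate $x+iy$ on $\cC$, we have $\Phi_y=I\Phi_x$. The differential in the variable $I$ maps onto the plane $L_I^\perp c$, with dilation $|c|$. Let $\nu$ be the orthogonal projection of $\Phi_x=b_x+Ic_x$ onto $L_Ic$. Then
\begin{equation}\label{eq:jacobian}
|\operatorname{Jac}\Phi|=|c|^2|\nu|^2,\qquad|d(F\circ g)|^2\circ\Phi=2\,|F_x|^2/|\nu|^2,
\end{equation}
the second formula holding on $X$.

The quadratic form $(b_x,c_x)\mapsto\int_\s|\nu|^2$ is positive definite. Indeed, if $\nu$ vanishes at $I$ and at $-I$, then $b_x$ and $c_x$ are orthogonal to $L_Ic$, and these planes span $\hh$. Since $\Phi$ is injective on a set of full measure, there is a constant $C$ such that
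\[\int_{F^{-1}(U)}|F_x|^2\,dx\,dy\leq C\int_{F^{-1}(U)\times\s}|\operatorname{Jac}\Phi|\leq C\operatorname{vol}(N)<\infty.\]
So $F_*[\cC]$ is a positive, locally rectifiable current on $\cG\setminus S^4$. Multiplying the two formulas~\eqref{eq:jacobian}, we also see that $|d(F\circ g)|^2$ is integrable on $(F\circ g)^{-1}(U)$.

\item \emph{The current $F_*[\cC]$ is closed.} Keep the notation of step 2. Let $\kappa$ be the pull-back of the normalized area form of $b_0+\s c_0$ by the retraction of $N$. It is closed, and it has integral $1$ on each sphere $b+\s c$ with $(b,c)\in U$.

Let $\varphi_1,\varphi_2\in C_c^\infty(U)$ and set $\psi_k:=\varphi_k\circ F\circ g$. By step 2, $\psi_k$ belongs to $W^{1,2}(N\cap\Omega)=W^{1,2}(N)$. It vanishes outside a compact subset of $N$. Smooth approximation and Stokes' theorem give the first equality below, and Fubini's theorem on $\cP$ gives the second:
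\[0=\int_Nd\psi_1\wedge d\psi_2\wedge\kappa=\pm\int_\cC F^*(d\varphi_1\wedge d\varphi_2).\]
Every test $1$-form on $U$ is a sum of forms $\varphi_1\,d\varphi_2$, so the current is closed.

\item \emph{Conclusion.} By King's theorem, $F(\cC)$ is a subset of full area of an analytic curve $V$ in $\cG\setminus S^4$. By Alexander's reflection principle, the closure $\Gamma$ of $V\cup\sigma(V)$ is analytic in $\cG$, hence algebraic. The union $Y$ of the lines of $\Gamma$ is a $\sigma$-invariant algebraic surface containing $X$.

The complement of $F(\cC)\cup\sigma(F(\cC))$ in $\Gamma$ has zero area, so its lines project to a null subset of $S^4$. Since $\Phi^{-1}(\Omega)=X$, the twistor fiber over almost every $q\in\Omega$ meets $Y$ exactly at the two points $(q,\pm J(q))$. On the other hand, almost every twistor fiber meets $Y$ at $\deg Y$ distinct points, because a proper algebraic subset of $\hh\otimes\cc$ meets $\hh$ in a null set.

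Thus $Y$ is a quadric. It is irreducible because $X$ is not planar. It is not a cone because $\sigma$ has no fixed points. So $Y$ is smooth.\qedhere
\end{enumerate}
\end{proof}

Together with the Local Representation Formula, this yields a statement in pure function theory.

\begin{corollary}\label{cor:omitted}
Let $f$ be an injective slice regular function on a slice domain $U$, not necessarily symmetric. Either $f(U\cap\rr)$ lies in a round circle or a straight line, or $\cH^3(\hh\setminus f(U))>0$.
\end{corollary}

\begin{proof}
Suppose $\cH^3(\hh\setminus f(U))=0$. By Theorem~\ref{thm:local}, $f$ is real analytic and its differential at a nonreal point $x+yI$ commutes with left multiplication by $I$. So $df$ has rank at most $2$ on the critical set $N\subset U\setminus\rr$. It follows that $f(N)$ is a countable union of manifolds of dimension at most $2$.

By invariance of domain, $f$ is open, so $N$ has empty interior. The set $\Omega:=f(U\setminus(\rr\cup N))$ is open and has an $\cH^3$-null complement. Theorem~\ref{thm:rigidity} applies to the OCS defined on $\Omega$ by $J(f(x+yI)):=I$, where $y>0$. This structure has no continuous extension to any point of the infinite set $f(U\cap\rr)$. Hence it is equivalent to $\jj$, and $f(U\cap\rr)$ lies in a M\"obius image of $\rr\cup\{\infty\}$.
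\end{proof}

The polynomial studied in~\cite{GSS} shows that the dimension $3$ is sharp, both in Theorem~\ref{thm:rigidity} and in Corollary~\ref{cor:omitted}.

\begin{example}
Let $f(q):=q^2+qi$ and $U:=\{q:\operatorname{Re}q>0\}$. For each $a\in\hh$, the polynomial $f-a$ factors as a regular product $(q-\alpha)*(q-\beta)$ with $\alpha+\beta=-i$. If $\operatorname{Re}\alpha=0$, all its zeros are imaginary. Otherwise it has exactly two zeros, with opposite real parts~\cite[\S2]{GSS}. Thus $f$ maps $U$ bijectively onto the complement of $f(\operatorname{Im}\hh)$, a closed subset of the hyperplane spanned by $1,j,k$. It is a diffeomorphism by~\cite[\S3]{GSS}.

The induced structure is defined on the complement of
\[\Lambda:=f(\operatorname{Im}\hh)\cup\{t^2+ti:t\geq0\},\]
which has locally finite $\cH^3$ measure. It has degree $\pm1$ on each round sphere $f(x+y\s)$ with $x,y>0$. It is singular along an arc of a parabola, so it is equivalent neither to a constant structure nor to $\jj$.
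\end{example}

\end{document}
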